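\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lom}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}

\title{Stochastic Functional Kolmogorov Equations:\\ What Invasion Rates Determine about Extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

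\begin{document}
\maketitle

\begin{abstract}
We study extinction for stochastic Kolmogorov equations with delay and any number of species. From the invasion rates we construct a compact set of invariant measures on which the occupation measures concentrate exponentially fast. This yields the extinction theorem of Nguyen, Nguyen and Yin without its three auxiliary hypotheses, and with its conditions on convex combinations of invasion rates replaced by a strictly weaker, nonlinear criterion. Under polynomial bounds on the coefficients, this criterion is necessary and sufficient for the conclusion to hold at exponential speed, critical cases included. It holds for every acyclic invasion graph with nonzero rates. The qualification on the speed cannot be removed. We exhibit two four-species systems with the same ergodic measures on the boundary and the same invasion rates, of which one persists and the other tends to the boundary almost surely. The example is stable under perturbation.
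\end{abstract}

\tableofcontents

\section{Introduction}

Which species of a randomly fluctuating community survive, and how much of the answer can be read from their growth rates when rare? We consider these questions for the stochastic functional Kolmogorov equation
\begin{equation}\label{eq}
dX_i(t)=X_i(t)f_i(X_t)\,dt+X_i(t)g_i(X_t)\,dE_i(t),\qquad i=1,\dots,n,
\end{equation}
where $X_t=(X(t+s))_{-r\le s\le0}$ is the segment process and $E$ is a correlated Brownian motion. The mean logarithmic growth rate $\lambda_i(\pi)$ of species $i$ under an ergodic measure $\pi$ is called its invasion rate.

The general theory rests on weighted sums of invasion rates, an idea of Hofbauer \cite{Hof81}. For equations without delay it was developed by Schreiber, Bena\"im and Atchad\'e \cite{SBA11}, Bena\"im \cite{Ben18}, and Hening and Nguyen \cite{HN18}. Nguyen, Nguyen and Yin \cite{NNY1,NNY2} carried it over to \eqref{eq}. Their extinction theorem \cite[Theorem 2.2]{NNY2} says that the solution almost surely settles on one of the attracting faces, provided that every convex combination of the other ergodic measures can be invaded.

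Later work has weakened the boundedness hypotheses, both for extinction \cite{FS24,NN26} and for persistence in infinite dimensions \cite{FS26}. Convergence in distribution under extinction is treated in \cite{BHT26}. The condition on convex combinations, however, is not necessary. Complete classifications are available in special settings without delay, notably for Volterra--Lyapunov stable Lotka--Volterra systems \cite{Ram26} and for generic systems of at most three species. The latter is due to Hening, Nguyen and Schreiber \cite{HNS22}, who showed that the invasion rates decide the outcome and conjectured that their classification extends to higher dimensions.

We prove three things. First, the extinction theorem holds under the basic assumption of \cite{NNY2} and a nonlinear criterion on the invasion rates, with exponentially small error probabilities. Second, under polynomial bounds on the coefficients, this criterion is also necessary for the exponential form of the conclusion. Third, no criterion in terms of invasion rates characterizes the almost sure form, even for generic systems of four species. Thus the determination by invasion rates proved in \cite{HNS22} stops at dimension three.

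The method is to approximate $\ln X(t)$ by a polygonal path, each side of which follows a single ergodic measure. Unlike a convex combination, such a path records the order in which the communities occur. Similar paths are classical for random walks in an orthant and for queueing networks \cite{FMM95,Dai95}, and they occur in models of evolution \cite{DM11}. The random branching behind our example is the scattering phenomenon studied by Ignatyuk and Malyshev \cite{IM93} for walks in $\mathbb Z_+^4$. The proof of necessity uses the generalized couplings of \cite{HMS11,KS20}.

Section \ref{s2} states the results. Section \ref{s3} contains the polygonal approximation and the coupling estimates. Section \ref{s4} proves sufficiency and necessity of the criterion. Section \ref{s5} treats acyclic invasion graphs, a delay predator-prey model, and the four-species example.

\section{Formulation and Main Results}\label{s2}

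The following notation is used throughout, with $I\subset[n]:=\{1,\dots,n\}$.
\begin{tabbing}
\hspace*{1.35in}\=\kill
$|\cdot|$, $\|\cdot\|$\> the $\ell^1$ norm, and the supremum norm on $[-r,0]$\\
$\|\cdot\|_*$\> the bounded-Lipschitz norm on signed measures\\
$\C_+$\> the continuous functions $\varphi:[-r,0]\to\R^n_+$\\
$\C_+^I$\> $\{\varphi\in\C_+:\varphi_j\equiv0\text{ for }j\notin I\}$\\
$\C_+^{I,\circ}$\> $\{\varphi\in\C_+^I:\min\varphi_i>0\text{ for }i\in I\}$, with $\C_+^\circ:=\C_+^{[n],\circ}$\\
$E$\> $\Gamma^\top B$, with $B$ a standard Brownian motion in $\R^n$ and $(\sigma_{ij})=\Gamma^\top\Gamma$\\
$\cP$, $\cE$\> the invariant, and the ergodic, probability measures of $X_t$\\
$\cP^{I,\circ}$\> $\{\nu\in\cP:\nu(\C_+^{I,\circ})=1\}$\\
$I_\pi$\> for $\pi\in\cE$, the set $I$ with $\pi\in\cP^{I,\circ}$\\
$\M^I,\M^{I,\circ},\partial\M^I$\> the $\pi\in\cE$ with $I_\pi\subset I$, $I_\pi=I$, $I_\pi\subsetneq I$, respectively\\
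$\delta^*$\> the Dirac measure at the zero function\\
$b_i$, $\lambda_i(\nu)$\> $f_i-\sigma_{ii}g_i^2/2$, and $\int b_i\,d\nu$\\
$\Pi_t$, $\U$\> $\frac1t\int_0^t\delta_{X_s}ds$, and its set of weak limit points as $t\to\infty$\\
$Y(t)$\> the vector with coordinates $\ln^-X_i(t)=\max\{0,-\ln X_i(t)\}$
\end{tabbing}
We write $\PP_\phi$ and $\E_\phi$ when $X_0=\phi$. The restriction of \eqref{eq} to $\C_+^J$ is called the \emph{subsystem} $J$. Our only standing hypothesis is \cite[Assumption 2.1]{NNY2}, which every subsystem inherits.

\begin{asp}\label{a1}\rm
\begin{enumerate}
\item[(1)] The matrix $(\sigma_{ij}g_i(\varphi)g_j(\varphi))$ is positive definite for every $\varphi\in\C_+$.
\item[(2)] The $f_i$ and $g_i$ are Lipschitz on bounded subsets of $\C_+$.
\item[(3)] There are positive constants $c_1,\dots,c_n,\gamma_b,\gamma_0,A_0,M$ and $A_1>A_2>0$, a continuous $h:\R^n\to\R_+$, and a probability measure $\mu$ on $[-r,0]$ such that, for $\varphi\in\C_+$ and $x=\varphi(0)$,
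\begin{multline*}
\frac{\sum_ic_ix_if_i(\varphi)}{1+c^\top x}-\frac{\sum_{i,j}\sigma_{ij}c_ic_jx_ix_jg_i(\varphi)g_j(\varphi)}{2(1+c^\top x)^2}+\gamma_b\sum_i\big(|f_i(\varphi)|+g_i^2(\varphi)\big)\\
\le A_0\1_{\{|x|<M\}}-\gamma_0-A_1h(x)+A_2\int_{-r}^0h(\varphi(s))\mu(ds).
\end{multline*}
\end{enumerate}
\end{asp}

Lemma \ref{compact} shows that $\cP$ is compact, that $\lambda=(\lambda_1,\dots,\lambda_n)$ is continuous on it, and that $\lambda_i(\pi)=0$ for $i\in I_\pi$. We put $\Lambda=\max_{\cP}|\lambda|$. While the solution behaves like $\pi$, the vector $Y$ moves with average velocity $-\lambda(\pi)$. This suggests the following definition.

\begin{deff}
A \emph{leg} is a triple $(y,t,\pi)\in\R^n_+\times(0,\infty)\times\cE$ such that $y_i=0$ for $i\in I_\pi$ and the endpoint $y':=y-t\lambda(\pi)$ lies in $\R^n_+$. An \emph{itinerary from} $y_0'\in\R^n_+$ is a finite sequence of legs $(y_k,t_k,\pi_k)_{k=1}^m$. Its \emph{duration} is $\sum_kt_k$, its \emph{measure} is $\sum_kt_k\pi_k$, and its \emph{defect} is $\sum_k|y_k-y'_{k-1}|$.

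Let $\K\subset\cP$ be the set of limits of measures of itineraries from $0$ that have duration $1$ and defects tending to $0$.
\end{deff}

We picture an itinerary as a right-continuous piecewise linear path whose jumps add up to the defect. Itineraries can be cut, concatenated and rescaled. The set $\K$ is compact.

\begin{thm}\label{t1}
For $\phi\in\C_+^\circ$ and $\eps>0$ there are $C,c>0$ such that, for $t\ge1$,
\begin{equation}\label{conc}
\PP_\phi\Big\{\inf_{\nu\in\K}\Big(\|\Pi_t-\nu\|_*+\Big|\frac{\ln X(t)}t-\lambda(\nu)\Big|\Big)>\eps\Big\}\le Ce^{-ct}.
\end{equation}
The infimum tends to $0$ almost surely. In particular, almost surely $\emptyset\ne\U\subset\K$ and every limit point of $t^{-1}\ln X(t)$ lies in $\lambda(\U)$.
\end{thm}

\begin{deff}
A set $\cN\subset\cE$ is \emph{repelling} if there is a Lipschitz function $\Psi:\R^n_+\to\R_+$ with $\Psi(0)=0$ such that
\begin{equation}\label{psi}
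\Psi(y-t\lambda(\pi))\le\Psi(y)-t\quad\text{for every leg }(y,t,\pi)\text{ with }\pi\in\cN.
\end{equation}
A set $I\subset[n]$ is \emph{attracting} if $\partial\M^I$ is repelling with a function $\Psi_I$ of $(y_i)_{i\in I}$ alone, and
$$\sup\{\lambda_j(\pi):\pi\in\M^{I,\circ},\ j\notin I\}<0\qquad(\sup\emptyset=-\infty).$$
\end{deff}

\begin{asp}\label{a2}\rm
There is a nonempty family $S$ of attracting sets such that
$$\cN_S:=\{\pi\in\cE:I_\pi\text{ contains no member of }S\}$$
is repelling.
\end{asp}

Define
$$P_\phi^I:=\PP_\phi\big\{\U\subset\cP^{I,\circ}\text{ and all limit points of }t^{-1}\ln X(t)\text{ lie in }\lambda(\cP^{I,\circ})\big\}.$$

\begin{thm}\label{t2}
Let $\phi\in\C_+^\circ$.
\begin{enumerate}
\item[\rm(i)] If $I$ is attracting, then $P_\phi^I>0$, the set $\cP^{I,\circ}$ is nonempty and compact, and no $\pi\in\cE$ has $I_\pi\supsetneq I$.
\item[\rm(ii)] Under Assumption \ref{a2}, $\sum_{I\in S}P^I_\phi=1$, and \eqref{conc} holds with $\bigcup_{I\in S}\cP^{I,\circ}$ in place of $\K$.
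\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{t2} contains \cite[Theorem 2.2]{NNY2}, where the mixtures of $\M^{I,\circ}$ are denoted by ${\rm Conv}(\M^{I,\circ})$. Assumption 2.3 of that paper requires $\max_{i\in I}\lambda_i(\nu)>0$ for all convex combinations $\nu$ of $\partial\M^I$. The mixtures of $\partial\M^I$ are the invariant measures on a closed set, so they form a compact set. Its image under $\lambda$ is the convex hull of $\lambda(\partial\M^I)$, because a barycenter in $\R^n$ is a finite convex combination. Separation from the negative orthant gives $p_i\ge0$ with $\sum_{i\in I}p_i\lambda_i\ge1$ on $\partial\M^I$. This is \eqref{psi} for the linear function $\sum_{i\in I}p_iy_i$. Likewise, Assumption 2.6 of \cite{NNY2} gives a linear $\Psi$ for $\cN_S$.

Assumptions 2.2, 2.4 and 2.5 of \cite{NNY2} are not needed here. Section \ref{sLV} gives a model to which only the nonlinear criterion applies. The choice $S=\{[n]\}$ gives a criterion for persistence.
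\end{rem}

For the converse we use polynomial bounds. These hold, for instance, for delay Lotka--Volterra systems with constant $g_i\neq0$.

\begin{asp}\label{a3}\rm
There is an $m$ such that, for each $R\ge2$, the $f_i$ and $g_i$ are $R^m$-Lipschitz and $|g_i|\ge R^{-m}$ on $\{\|\varphi\|\le R\}$.
\end{asp}

When $\M^{I,\circ}$ has exactly one element, we call it $\pi_I$. We say that $I$, or $\pi_I$, is a \emph{sink} if moreover $\lambda_j(\pi_I)<0$ for all $j\notin I$.

\begin{thm}\label{t3}
Suppose that Assumption \ref{a3} holds, and let $\phi\in\C_+^\circ$.
\begin{enumerate}
\item[\rm(i)] Each $\M^{I,\circ}$ has at most one element. For every sink $I$, with positive probability $\Pi_t\to\pi_I$ and $t^{-1}\ln X(t)\to\lambda(\pi_I)$.
\item[\rm(ii)] For $\nu\in\K$ and $\eps>0$, $\lim_{t\to\infty}\frac1t\ln\PP_\phi\{\|\Pi_t-\nu\|_*<\eps\}=0$. Hence no smaller closed set can replace $\K$ in \eqref{conc}.
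\item[\rm(iii)] Assumption \ref{a2} holds if and only if, for every $\eps>0$,
\begin{equation}\label{expo}
\limsup_{t\to\infty}\frac1t\ln\PP_\phi\big\{\|\Pi_t-\pi_I\|_*>\eps\text{ for every sink }I\big\}<0.
\end{equation}
\end{enumerate}
\end{thm}

One would like a similar characterization of almost sure convergence. The last theorem shows that the invasion rates cannot provide one.

\begin{thm}\label{t4}
There are smooth maps $f^{+},f^{-}:\R^4_+\to\R^4$ and a $\delta>0$ with the following property. For all locally Lipschitz $\tilde f,\tilde g:\R^4_+\to\R^4$ bounded by $\delta$, the two systems
\begin{equation}\label{four}
dX_i=X_i\,(f_i^{\pm}+\tilde f_i)(X)\,dt+X_i\,(1+\tilde g_i(X))\,dB_i,\qquad i=1,\dots,4,
\end{equation}
satisfy Assumption \ref{a1} and have the same ergodic measures on the boundary. The invasion rates of these measures agree, and are nonzero for all absent species. Nevertheless, from every positive initial value:
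\begin{enumerate}
\item[\rm(i)] for $f^+$, $\Pi_t$ converges almost surely to an invariant measure that supports all four species;
\item[\rm(ii)] for $f^-$, $\min_iX_i(t)\to0$ almost surely.
\end{enumerate}
\end{thm}

\section{Technical Results}\label{s3}

The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Well-posedness and moment estimates}

Put $F=1+\sum_i(|f_i|+g_i^2)$ and $G={\rm diag}(g_1,\dots,g_n)\Gamma^\top$. Then $X_i(t)=X_i(0)e^{\Delta_i(t)}$, where
$$\Delta(t):=\int_0^tb(X_s)\,ds+\int_0^tG(X_s)\,dB(s).$$
Note that $\Delta_i$ is also defined when species $i$ is absent. Choose $\gamma>0$ with $A_2e^{\gamma r}\le A_1$. For a small $p>0$ we use the Lyapunov functional of \cite{NNY1},
$$V(\varphi)=\big((1+c^\top\varphi(0))e^{Q(\varphi)}\big)^p,\qquad Q(\varphi)=A_2\int_{-r}^0\mu(ds)\int_s^0e^{\gamma(u-s)}h(\varphi(u))\,du.$$
It is at least $1$ and is bounded on bounded sets. Finally, set
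$$\xi_k=\int_k^{k+1}F(X_s)\,ds+\sup_{k\le s\le k+1}|\Delta(s)-\Delta(k)|,\qquad k=0,1,\dots$$

\begin{lm}\label{mom}
Equation \eqref{eq} has a unique global solution. On bounded time intervals, $(X,\Delta)$ depends continuously in probability on $\phi\in\C_+$. There are $\kappa,\vartheta>0$ such that
\begin{gather}
\E_\phi V(X_t)\le e^{-\kappa t}V(\phi)+C,\label{m1}\\
\PP_\phi\Big\{\sup_{t\le s\le t+T}\|X_s\|>R\Big\}\le C_TV(\phi)R^{-p}\quad(t\ge r),\label{m2}\\
\E_\phi\exp\Big(\vartheta\sum_{k\in A}\xi_k\Big)\le C^{\#A}V(\phi)\quad\text{for every finite }A\subset\{0,1,\dots\}.\label{m3}
\end{gather}
\end{lm}

\begin{proof}
We have
$$\frac d{dt}Q(X_t)\le A_1h(X(t))-A_2\int_{-r}^0h(X(t+s))\mu(ds)-\gamma Q(X_t).$$
The quadratic variation of $\ln(1+c^\top X(t))$ grows at a rate at most $CF$. By It\^o's formula and Assumption \ref{a1}(3), for small $p$ the drift of $V(X_t)$ is at most
$$pV\big(A_0\1_{\{|x|<M\}}-\gamma Q-\tfrac12(\gamma_0\wedge\gamma_b)F\big)\le K-\kappa VF$$
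with constants $K,\kappa>0$. This excludes explosion and gives \eqref{m1}. Local existence, uniqueness and continuous dependence follow from Assumption \ref{a1}(2) by localization. The process $V(X_t)\exp(\kappa\int_0^tF(X_s)ds-Kt)$ is a supermartingale. Its maximal inequality, the Markov property and \eqref{m1} give \eqref{m2}.

Let $N$ be the martingale part of $\Delta$. Each variable $\sup_s(\pm N_i(s)-\frac12\langle N_i\rangle_s)$ exceeds $u$ with probability at most $e^{-u}$. If $\zeta$ is the sum of these $2n$ variables, then $\xi_0\le C\int_0^1F(X_s)ds+\zeta$. The Cauchy--Schwarz inequality and the supermartingale above therefore give, for small $\vartheta$,
$$\E_\phi\big[e^{\vartheta\xi_0}V^{1/2}(X_1)\big]\le CV^{1/2}(\phi).$$
By \eqref{m1}, also $\E_\phi V^{1/2}(X_t)\le CV^{1/2}(\phi)$ for all $t$. Apply the first bound on the intervals $[k,k+1]$, $k\in A$, and the second on the gaps preceding them. This proves \eqref{m3}.
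\end{proof}

Call events indexed by a large parameter $t$ \emph{negligible} if their probabilities are at most $CV(\phi)e^{-ct}$, with $C,c$ independent of $t$ and of the initial value $\phi$.

\begin{lm}\label{rare}
{\rm(i)} For each $\eps>0$ there is an $\eta>0$ for which the following events, indexed by $N$, are negligible: some $A\subset\{0,\dots,N-1\}$ has $\#A\le\eta N$ and $\sum_{k\in A}\xi_k>\eps N$.

{\rm(ii)} For each $\eta>0$ there is an $R$ such that, for every $T\ge1$, the events $\#\{j<N:V(X_{jT})>R\}>\eta N$ are negligible.
\end{lm}

\begin{proof}
The number of sets $A$ in (i) is at most $e^{\eta'N}$, where $\eta'\to0$ as $\eta\to0$. So (i) follows from \eqref{m3} and a union bound. For (ii), \eqref{m1} gives
$$\E_\phi[V(X_T)+R]\le(V(\phi)+R)\exp\big(C/R-c\1_{\{V(\phi)>R\}}\big),$$
with $C,c$ independent of $R\ge1$ and $T\ge1$. Iteration bounds the probability in (ii) by $2V(\phi)e^{(C/R-c\eta)N}$.
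\end{proof}

\begin{lm}\label{compact}
The set $\cP$ is compact and $\lambda$ is continuous on it. If $V(\phi_m)$ is bounded and $T_m\to\infty$, then a subsequence of $\E_{\phi_m}\Pi_{T_m}$ converges to an element of $\cP$. For $\pi\in\cE$, $\PP_\pi$-almost surely
\begin{equation}\label{erg}
\Pi_t\to\pi\quad\text{and}\quad\Delta(t)/t\to\lambda(\pi),
\end{equation}
and $\lambda_i(\pi)=0$ for $i\in I_\pi$.
\end{lm}

\begin{proof}
The coefficients are bounded on bounded sets. By \eqref{m2} and Kolmogorov's criterion, the laws of $X_t$ are thus tight, uniformly over $t\ge2r$ and over initial laws with bounded mean of $V$. With the Feller property this proves the second assertion. For $\nu\in\cP$, \eqref{m1} gives $\int(V\wedge k)\,d\nu\le\int((e^{-\kappa t}V+C)\wedge k)\,d\nu$, whence $\int V\,d\nu\le C$. So $\cP$ is tight, and it is closed by the Feller property. By stationarity, \eqref{m2} and \eqref{m3},
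$$\int F\1_{\{\|\varphi\|>R\}}\,d\nu\le\E_\nu\Big[\xi_0\,;\ \sup_{s\le1}\|X_s\|>R\Big]\le CR^{-p/2}.$$
Hence $\lambda$ is finite and continuous on $\cP$. Birkhoff's theorem and the strong law for martingales give \eqref{erg}. For $i\in I_\pi$, stationarity implies that $\Delta_i(t)/t=(\ln X_i(t)-\ln X_i(0))/t\to0$ in probability.
\end{proof}

\subsection{Random occupation measures: approximation by itineraries}

For a solution in $\C_+^\circ$ and $s<t$, let $D_{s,t}$ be the infimum of
$$\text{defect}+|y'_m-Y(t)|+\Big\|\sum_kt_k\pi_k-\int_s^t\delta_{X_u}du\Big\|_*$$
over all itineraries from $Y(s)$ of duration $t-s$. It is a Lipschitz function of $Y(s)$, $Y(t)$ and $\int_s^t\delta_{X_u}du$, and hence measurable. Concatenation, and the use of a single leg with $\pi=\delta^*$, give
\begin{equation}\label{sub}
D_{s,u}\le D_{s,t}+D_{t,u},\qquad D_{s,t}\le C(t-s)+|Y(t)-Y(s)|\le C\sum_{s-1<k<t}\xi_k.
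\end{equation}
For $\pi\in\cE$, $\cN\subset\cE$ and any initial value in $\C_+$, define
\begin{gather*}
e_\ell(\pi)=|\Delta(\ell)-\ell\lambda(\pi)|+\ell\|\Pi_\ell-\pi\|_*+\sum_{i\in I_\pi}Y_i(0)+|\ln^+X(0)|+|\ln^+X(\ell)|\in[0,\infty],\\
\Omega_\ell(\cN,\eps)=\{e_\ell(\pi)<\eps\ell\text{ for some }\pi\in\cN\}.
\end{gather*}

\begin{lm}\label{oneleg}
{\rm(i)} For a solution in $\C_+^\circ$ there is a leg $(y,\ell,\pi)$ with $|y-Y(0)|+|y'-Y(\ell)|\le3e_\ell(\pi)$. Hence $D_{0,\ell}\le4e_\ell(\pi)$.

{\rm(ii)} The probability $\PP_\nu(\Omega_\ell(\cN,\eps))$ is lower semicontinuous in the initial law $\nu$.

{\rm(iii)} For $\nu\in\cP$, $\lim_{\ell\to\infty}\PP_\nu(\Omega_\ell(\cE,\eps))=1$ and $\liminf_{\ell\to\infty}\PP_\nu(\Omega_\ell(\partial\M^{[n]},\eps))\ge1-\nu(\C_+^\circ)$.
\end{lm}

\begin{proof}
Let $z=Y(\ell)-Y(0)+\ell\lambda(\pi)$. Since $Y=\ln^+X-\ln X$, we have $|z|+\sum_{i\in I_\pi}Y_i(0)\le e_\ell(\pi)$. Take $y_i=0$ for $i\in I_\pi$, and $y_j=\max\{Y_j(0),\ell\lambda_j(\pi)\}$ otherwise. This defines a leg. As $Y_j(\ell)\ge0$, we have $|y_j-Y_j(0)|\le|z_j|$ for $j\notin I_\pi$, and (i) follows. The event $\Omega_\ell(\cN,\eps)$ is an open condition on $(X,\Delta)$, so Lemma \ref{mom} gives (ii). By \eqref{erg} and stationarity, $e_\ell(\pi)/\ell\to0$ in $\PP_\pi$-probability. Ergodic decomposition and Fatou's lemma give (iii).
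\end{proof}

\begin{prop}\label{key}
For each $\eps>0$, the events $\{D_{0,t}>\eps t\}$ are negligible for $\phi\in\C_+^\circ$.
\end{prop}

\begin{proof}
We first show that, for each $R$,
\begin{equation}\label{mean}
\lim_{T\to\infty}\ \sup\{T^{-1}\E_\phi D_{0,T}:\phi\in\C_+^\circ,\ V(\phi)\le R\}=0.
\end{equation}
Take such initial values $\phi_m$, and $T_m\to\infty$. We may assume that $\nu_m:=\E_{\phi_m}\Pi_{T_m}\to\nu\in\cP$. By Lemma \ref{oneleg} there is an $\ell\ge1$ such that $\PP_{\nu_m}(\Omega_\ell(\cE,\eps))>1-\eps^2$ for large $m$. Apply \eqref{sub} along the grid $u+\ell\mathbb Z$ and average over $u\in[0,\ell)$. This gives
$$\E_{\phi_m}D_{0,T_m}\le C_R\ell+\frac1\ell\int_0^{T_m}\E_{\phi_m}D_{s,s+\ell}\,ds.$$
By \eqref{sub} and \eqref{m3}, the $L^2$ norm of $D_{s,s+\ell}$ is at most $C_R\ell$. On the event $\Omega_\ell(\cE,\eps)$ shifted by $s$, we have $D_{s,s+\ell}\le4\eps\ell$. The Cauchy--Schwarz inequality in $(s,\omega)$ now gives $\limsup_mT_m^{-1}\E_{\phi_m}D_{0,T_m}\le(4+C_R)\eps$. Since $\eps$ is arbitrary, \eqref{mean} follows.

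Next, given $\eps$, take $\eta$ from Lemma \ref{rare}(i), and take $R$ from Lemma \ref{rare}(ii) applied to $\eta/4$. By \eqref{mean} there is an integer $T$ with $\PP_\phi\{D_{0,T}>\eps T\}\le\eta/4$ whenever $V(\phi)\le R$. Call $j<N:=\lfloor t/T\rfloor$ bad if $D_{jT,(j+1)T}>\eps T$. Outside negligible events, at most $\eta N/4$ indices have $V(X_{jT})>R$. By the Markov property and Azuma's inequality, we may also assume that at most $\eta N/2$ other indices are bad. For large $t$, the bad blocks and $[NT,t]$ then meet at most $\eta t$ of the intervals $(k,k+1)$. By \eqref{sub} and Lemma \ref{rare}(i), $D_{0,t}\le C\eps t$ outside negligible events, with $C$ independent of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\eta>0$. By Proposition \ref{key} and \eqref{m1}, both $D_{0,t}+|Y(0)|<\eta t$ and $|\ln^+X(t)|<\eta t$ hold except with exponentially small probability. Rescaling then gives an itinerary from $0$, of duration $1$ and defect less than $\eta$, whose measure $\nu'$ satisfies
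$$\|\Pi_t-\nu'\|_*+|t^{-1}\ln X(t)-\lambda(\nu')|<2\eta.$$
By compactness of $\cP$, the distance from such a $\nu'$ to $\K$ tends to $0$ uniformly as $\eta\to0$. Since $\lambda$ is uniformly continuous, \eqref{conc} follows. The Borel--Cantelli lemma gives almost sure convergence along the integers. It also gives $\xi_k=o(k)$, by \eqref{m3}, and this extends the convergence to real $t$.
\end{proof}

\subsection{Accessibility and coupling}

We use two elementary estimates. First, let $(\tilde X,\tilde\Delta)$ solve the equation from $\phi$ with an adapted control $v(t)$ added to the drift of $\Delta$. Suppose that $\int_0^\infty|G(\tilde X_t)^{-1}v(t)|^2dt\le A$. Girsanov's theorem and the Cauchy--Schwarz inequality give, for every measurable set of paths $\mathcal A$,
\begin{equation}\label{gir}
\PP_\phi\{(X,\Delta)\in\mathcal A\}\ge e^{-A}\,\PP\{(\tilde X,\tilde\Delta)\in\mathcal A\}^2.
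\end{equation}
Second, suppose that $dU=(-KU+\beta)dt+\alpha\,dB$ up to a stopping time $\zeta$, with $K\ge1$ and $|\alpha|,|\beta|\le L$. Then
\begin{equation}\label{ou}
\E\sup_{t\le T\wedge\zeta}|U(t)-e^{-Kt}U(0)|^4\le C_TL^4/K.
\end{equation}
Indeed, set $\alpha=\beta=0$ after $\zeta$. The contribution of $\beta$ is at most $L/K$. A coordinate $N(t)$ of $\int_0^te^{-K(t-s)}\alpha\,dB$ has $\E N(t)^{2k}\le C_k(L^2/K)^k$. Apply It\^o's formula to $N^4$, discard the term $-4KN^4$, and use the Burkholder--Davis--Gundy inequality.

\begin{lm}\label{steer}
Let $\|\phi\|\le R$, $\eps\in(0,1]$, and let $w:[0,r+1]\to\R^n$ be $R$-Lipschitz with $w(0)=0$. Then $\PP_\phi\{\sup_{t\le r+1}|\Delta(t)-w(t)|<\eps\}>0$. Under Assumption \ref{a3} there is a positive lower bound depending only on $R$ and $\eps$.
\end{lm}

\begin{proof}
Put $U=\tilde\Delta-w$ and use $v=-KU$ until time $r+1$ or until $|U|=\eps$. Up to then $\|\tilde X_t\|$, and hence $b$ and $G$, are bounded in terms of $R$. By \eqref{ou}, for large $K$ we have $\sup|U|<\eps$ with probability at least $3/4$. The integral $\int|G^{-1}v|^2dt$ is finite almost surely, by continuity of $G(\tilde X_t)^{-1}$. Switch the control off if the integral reaches $A$, where $A$ is so large that this has probability at most $1/4$, and apply \eqref{gir}. Under Assumption \ref{a3} the integral is bounded in terms of $R$ and $\eps$.
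\end{proof}

Thus, in time $r+1$, the logarithms of the species present can be brought uniformly close to any prescribed continuous functions on $[-r,0]$.

\begin{lm}\label{shadow}
Suppose that Assumption \ref{a3} holds. Let $\pi\in\cE$, $I=I_\pi$ and $a>0$. There are $\psi\in\C_+^{I,\circ}$, $\delta,\delta'>0$ and a nondecreasing function $w(t)=o(t)$ with the following property. If $\sum_{i\in I}\|\ln\phi_i-\ln\psi_i\|\le\delta'$ and $\|\phi_j\|<\delta$ for $j\notin I$, then
$$\PP_\phi\big\{t\|\Pi_t-\pi\|_*+|\Delta(t)-t\lambda(\pi)|\le w(t)\text{ for all }t\le\tau\big\}\ge\tfrac12,$$
where $\tau=\inf\{t:X_j(t)\ge\delta e^{-at}\text{ for some }j\notin I\}$.
\end{lm}

\begin{proof}
Choose $\psi$ so that the solution $Z$ from $\psi$ satisfies \eqref{erg} almost surely. By Egorov's theorem and \eqref{m2}, there are a nondecreasing $w_0(t)=o(t)$ and a $k_0\ge2$ such that, with probability at least $0.98$, for all $t$,
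\begin{equation}\label{zgood}
t\|\Pi^Z_t-\pi\|_*+|\Delta^Z(t)-t\lambda(\pi)|\le w_0(t),\qquad\|Z_t\|<(\lfloor t\rfloor+k_0)^{2/p}.
\end{equation}
Put $d(t)=\delta e^{-at}$ with $\delta\le1$, and $\delta'=d(1)/2$. Drive $\tilde X$ and $Z$ by the same Brownian motion, and let $U=(\ln\tilde X_i-\ln Z_i)_{i\in I}$. On $[k,k+1)$ apply the control $-K_kU$ to the coordinates in $I$, and no control to the others. Stop the control at the first time $\zeta$ at which $|U(t)|=d(t)$, or $\tau$ occurs for $\tilde X$, or the bound on $\|Z_t\|$ fails.

By Assumption \ref{a3} there is an $m'$, independent of $\delta$ and of the $K_k$, such that $L_k=(k+k_0)^{m'}$ satisfies
$$\|\tilde X_t-Z_t\|+|b(\tilde X_t)-b(Z_t)|+|G(\tilde X_t)-G(Z_t)|\le L_kd(k),\qquad|G(\tilde X_t)^{-1}|\le L_k$$
for $k\le t<(k+1)\wedge\zeta$. Take $K_k=K(k+1)^2L_k^4$ with $K\ge a+1$. By \eqref{ou}, the inequalities
$$\sup_{k\le t\le(k+1)\wedge\zeta}|U(t)-e^{-K_k(t-k)}U(k)|\le d(k+2)/4\qquad(k<\zeta)$$
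all hold with probability at least $1-\sum_kCL_k^4/K_k$. This exceeds $0.99$ for a large $K$ that does not depend on $\delta$. On this event, induction gives $|U(k)|\le d(k+1)/2$ and $|U(t)|\le\frac34d(t)$ up to $\zeta$. If \eqref{zgood} holds as well, then $\zeta=\tau$.

The sums $\sum_kL_kd(k)$ and $A:=\sum_k(L_kK_kd(k))^2$ tend to $0$ with $\delta$. For small $\delta$, we therefore have $\int_0^\zeta\|\tilde X_t-Z_t\|dt\le1$. By Doob's inequality, also $\sum_{j\notin I}\sup_{t\le\zeta}|\tilde\Delta_j-\Delta^Z_j|\le1$ with probability at least $0.99$. On the coordinates in $I$, $\tilde\Delta-\Delta^Z=U-U(0)$. So the required event, with $w=w_0+4$, has probability at least $0.96$ for $\tilde X$. Now \eqref{gir} finishes the proof when $\delta$ is small.
\end{proof}

\section{Extinction}\label{s4}

\subsection{Sufficiency}

The first lemma is a duality statement. The function it constructs is an analogue of the Ma\~n\'e potential.

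\begin{lm}\label{dual}
A set $\cN$ is repelling if and only if there is a $C$ such that every itinerary from $0$ with legs in $\cN$ has duration at most $C$ times its defect.
\end{lm}

\begin{proof}
If $\cN$ is repelling, sum \eqref{psi} over the legs and take for $C$ the Lipschitz constant of $\Psi$. Conversely, let $\Psi(y)$ be the supremum of $\text{duration}-C\cdot\text{defect}$ over the itineraries from $y$ with legs in $\cN$, the empty one included. Then $\Psi\ge0$ and $\Psi(0)=0$. Moving the starting point shows that $\Psi$ is $C$-Lipschitz, and prefixing a leg gives \eqref{psi}.
\end{proof}

\begin{lm}\label{closed}
If $I$ is attracting, then $\cP^{I,\circ}$ is compact.
\end{lm}

\begin{proof}
Passing to the subsystem $I$, we may assume that $I=[n]$. Let $\nu_m\in\cP^{I,\circ}$ converge to $\nu$, and put $q=1-\nu(\C_+^\circ)$. By Lemma \ref{oneleg} there is an $\ell\ge1$ such that, for large $m$,
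$$\PP_{\nu_m}(\Omega_\ell(\cE,\eps))>1-\eps^2,\qquad\PP_{\nu_m}(\Omega_\ell(\partial\M^I,\eps))>q-\eps.$$
The variable $W=\Psi_I(Y(\ell))-\Psi_I(Y(0))$ is at most $C\eps\ell$ on the first event, and at most $-\ell+C\eps\ell$ on the second. Its $L^2$ norm is at most $C\ell$. Thus $\E_{\nu_m}W\le(C\eps-q)\ell$. On the other hand, $W$ is an integrable difference of identically distributed variables, so its mean is $0$ by truncation. Letting $\eps\to0$ gives $q=0$.
\end{proof}

For an attracting $I\ne[n]$, choose $a>0$ with $\lambda_j\le-a$ on $\M^{I,\circ}$ for $j\notin I$, and put
$$U_I(y)=\min_{j\notin I}y_j-(\Lambda+a)\Psi_I(y).$$
This Lipschitz function has three properties, which follow directly from the definitions.
\begin{enumerate}
\item[(U1)] It increases at rate at least $a$ along legs in $\M^I$.
\item[(U2)] It is nonnegative along legs in $\M^{I,\circ}$.
\item[(U3)] It is nonpositive along legs outside $\M^I$.
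\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(i)}]
Suppose first that $I\ne[n]$. By Lemma \ref{steer} there is an $R$ such that, for every $N$, the solution reaches $\{V\le R,\ U_I(Y)\ge N\}$ with positive probability. By the Markov property we may start in this set.

Let $\ell_k=2^k\ell_0$ and $t_k=\ell_k-\ell_0$. Choose $\eps$ with $\eps\,{\rm Lip}(U_I)\le a/4$. By Proposition \ref{key} and \eqref{m1}, for large $\ell_0$ the event
$$\Omega_0=\{D_{t_k,t_{k+1}}<\eps\ell_k\text{ for all }k,\text{ and }D_{t_k,t_{k+1}}=o(\ell_k)\}$$
has probability at least $1/2$ whenever $V(\phi)\le R$. Take $N=a\ell_0/2$. On $\Omega_0$, choose nearly optimal itineraries for the intervals $[t_k,t_{k+1}]$.

If $U_I(Y(t_k))\ge a\ell_k/2$, then the jumps of the $k$th itinerary lower $U_I$ by at most $a\ell_k/4$ in total. By (U1) and (U3), all its legs lie in $\M^I$, and $U_I(Y(t_{k+1}))\ge a\ell_k=a\ell_{k+1}/2$. By induction, all legs of all these itineraries lie in $\M^I$. For $I=[n]$ this is automatic, and the rest of the proof covers both cases.

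The concatenated itinerary up to $t_k$ has defect $o(t_k)$. Summing \eqref{psi} for $\Psi_I$, which vanishes along legs in $\M^{I,\circ}$, shows that it spends time $o(t_k)$ in $\partial\M^I$. Hence $\Pi_{t_k}$ approaches the compact set $\cP^{I,\circ}$, which is therefore nonempty. For $k\ge2$ and $t_{k-1}\le t\le t_k$ we have $\Pi_t\le3\Pi_{t_k}$. So each $\nu\in\U$ is dominated by three times an element of $\cP^{I,\circ}$, and lies in $\cP^{I,\circ}$. Together with Theorem \ref{t1}, this gives $P^I_\phi>0$.

Finally, $I$ is attracting in every subsystem $J\supsetneq I$. Hence $\U\subset\cP^{I,\circ}$ has positive probability from each point of $\C_+^{J,\circ}$. By \eqref{erg}, $\M^{J,\circ}$ is empty.
\end{proof}

\begin{lm}\label{det}
Under Assumption \ref{a2} there is a $C$ such that every itinerary from $0$ with defect $d$ spends all but $Cd$ of its time in a single $\M^{I,\circ}$, $I\in S$.
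\end{lm}

\begin{proof}
By Theorem \ref{t2}(i), $\cE=\cN_S\cup\bigcup_{I\in S}\M^{I,\circ}$. For $I\in S$, let $s_I$ be the time at which the last leg outside $\M^I$ ends, and put $s_I=0$ if there is no such leg. Suppose that $s_I>0$. By (U1)--(U3), the positive part of $U_I$ does not decrease along any leg, increases at rate at least $a$ along legs in $\M^{I,\circ}$, and vanishes at the end of that last leg. So the time spent in $\M^{I,\circ}$ before $s_I$ is at most $Cd$.

Let $s=s_J$ be the least of the $s_I$. Before $s$, the time spent outside $\cN_S$ is at most $Cd$. This time and the jumps raise the function $\Psi$ of $\cN_S$ by at most $Cd$. By \eqref{psi}, the time spent in $\cN_S$ before $s$ is also at most $Cd$. Therefore $s\le Cd$, and the position at time $s$ has norm at most $Cd$. After $s$ all legs lie in $\M^J$, and $\Psi_J$ bounds the time spent in $\partial\M^J$ by $Cd$.
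\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(ii)}]
Lemmas \ref{closed} and \ref{det} give $\K\subset\bigcup_{I\in S}\cP^{I,\circ}$. By Theorem \ref{t1}, the exponential estimate holds and the continuous curve $\Pi_t$ almost surely approaches this union. The union consists of finitely many disjoint compact sets, so the curve approaches exactly one of them.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Let $\pi\in\M^{I,\circ}$. From any point of $\C_+^{I,\circ}$, Lemmas \ref{steer} and \ref{shadow}, in which now $\tau=\infty$, show that $\Pi_t\to\pi$ with positive probability. By \eqref{erg}, $\M^{I,\circ}=\{\pi\}$.

If $I$ is a sink, choose $a>0$ with $\lambda_j(\pi)<-2a$ for $j\notin I$. Use Lemma \ref{steer} to reach a segment $\phi'$ as in Lemma \ref{shadow} that also satisfies $\ln\phi'_j(0)<\ln\delta-\sup_t(w(t)-at)$ for $j\notin I$. The event of Lemma \ref{shadow} then forces $\tau=\infty$, and the claim follows.

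(ii) For $y\in\R^n_+$, let $O(y)=\{\varphi\in\C_+^\circ:\|\ln\varphi+y\|<1\}$. These sets lie in a common ball. By Lemma \ref{steer} there is a $q>0$ such that, whenever $|y-z|\le1$, the solution moves from any point of $O(y)$ into $O(z)$ in time $r+1$ with probability at least $q$. We call this a step.

Fix $\eta>0$. Take an itinerary from $0$, of duration $1$ and defect less than $\eta$, whose measure is within $\eta$ of $\nu$. After translating each leg slightly, we may assume that the coordinates of its absent species stay above $2a$ along it, for some $a>0$.

Consider one leg $(y,s,\pi)$, let $t$ be large, and start in $O(ty)$. With probability bounded below, Lemma \ref{steer} leads to a segment as in Lemma \ref{shadow} whose coordinates $j\notin I_\pi$ have logarithms within $1$ of $-ty_j$. Restart the clock. On the event of Lemma \ref{shadow}, for $u\le st\wedge\tau$ and $j\notin I_\pi$,
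$$\ln X_j(u)\le-2at+1+w(t)<\ln\delta-au.$$
Hence $\tau>st$. By \eqref{m2}, with probability at least $1/4$ this event occurs and $\|X_{st}\|\le R$, where $R$ does not depend on $t$. One more use of Lemma \ref{steer} leads into $O(Y(st))$, and $o(t)$ steps lead from there into $O(ty')$. So, with probability at least $e^{-o(t)}$, the solution passes from $O(ty)$ to $O(ty')$ in a prescribed time $st+o(t)$ and accumulates the occupation measure $st\pi+o(t)$.

The set $O(0)$ is reached from $\phi$ with positive probability. The jumps of the scaled itinerary take at most $\eta t+O(1)$ steps. By the Markov property,
$$\PP_\phi\{\|\Pi_t-\nu\|_*\le C\eta\}\ge q^{\eta t}e^{-o(t)},$$
where $C$ and $q$ do not depend on $\eta$. Letting $\eta\to0$ proves (ii).

(iii) Attracting sets are sinks, so Assumption \ref{a2} implies \eqref{expo} by Theorem \ref{t2}. Conversely, assume \eqref{expo}. By (ii), the nonempty set $\K$ consists of sinks. Let $S$ be the family of all sinks, and recall that $\cE$ is finite. If $\cN_S$ were not repelling, Lemma \ref{dual} and rescaling would put a convex combination of $\cN_S$ in $\K$. This is impossible.

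Suppose that some sink $I$ is not attracting. Choose $s\in(0,1)$ with $(1-s)|\lambda_j(\pi_I)|\ge\Lambda s$ for $j\notin I$. By Lemma \ref{dual}, the subsystem $I$ has itineraries from $0$ with legs in $\partial\M^I$, duration $s$, and defects tending to $0$. Append them to the leg $(0,1-s,\pi_I)$, letting the coordinates outside $I$ move continuously with the prescribed velocities. These coordinates stay nonnegative by the choice of $s$. Therefore $\K$ contains $(1-s)\pi_I+s\nu$ for some convex combination $\nu$ of $\partial\M^I$. This measure is not ergodic, a contradiction.
\end{proof}

\section{Applications}\label{s5}

A \emph{limit path} is a uniform limit on $[0,T]$ of itineraries whose defects tend to $0$. It is $\Lambda$-Lipschitz. By the Arzel\`a--Ascoli theorem, itineraries of duration $T$ with bounded starting points and defects tending to $0$ have a subsequence that converges to a limit path.

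\begin{lm}\label{path}
{\rm(i)} Fix $R,T,\eps>0$ and suppose that $|Y(0)|\le RH$. Outside negligible events indexed by $H$, the function $s\mapsto Y(Hs)/H$ is uniformly within $\eps$ of a limit path on $[0,T]$.

{\rm(ii)} Suppose that each $\M^{I,\circ}$ has at most one element, and that every proper subsystem satisfies Assumption \ref{a2}. Let $z$ be a limit path with $z(s)\ne0$, and put $J=\{i:z_i(s)=0\}$. Then, for some sink $I$ of the subsystem $J$, $z$ has velocity $-\lambda(\pi_I)$ from time $s$ until a coordinate outside $J$ vanishes. The measure $\pi_I$ occurs in the approximating itineraries.
\end{lm}

\begin{proof}
(i) Divide $[0,HT]$ into $k$ equal intervals. By Lemma \ref{rare}(i), for large $k$ the oscillation of $Y$ on each is at most $\eps H/4$ outside negligible events. We may also take $\Lambda T/k\le\eps/4$. Apply Proposition \ref{key} on each interval, using \eqref{m1}, and concatenate. After rescaling, we get an itinerary with defect as small as we wish, lying within $3\eps/4$ of $Y(H\cdot)/H$. By compactness it is within $\eps/4$ of a limit path.

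(ii) Take $u>s$ before the time in question. On $[s,u]$, the approximating itineraries eventually have all their legs in $\M^J$. Their projections on $J$ are itineraries of the subsystem from $0$, with defects tending to $0$. By Lemma \ref{det}, along a subsequence they spend all but $o(1)$ of the time at one sink of the subsystem. As there are finitely many sinks, one of them serves for all $u$.
\end{proof}

\subsection{Acyclic invasion graphs}

Suppose that each $\M^{I,\circ}$ has at most one element, as under Assumption \ref{a3}. The \emph{invasion graph} of Hofbauer and Schreiber \cite{HS22} has as vertices the proper subsets $I$ for which $\pi_I$ exists. For $I\ne J$ there is an edge $I\to J$ if $\lambda_j(\pi_I)>0$ for all $j\in J\setminus I$ and $\lambda_i(\pi_J)<0$ for all $i\in I\setminus J$. The next theorem is a stochastic counterpart of their permanence theorem for ordinary differential equations, and it covers extinction as well.

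\begin{thm}\label{graph}
Suppose that the invasion graph has no directed cycle and that $\lambda_j(\pi_I)\ne0$ whenever $j\notin I$. Then Assumption \ref{a2} holds, with $S$ the family of sinks. If no vertex is a sink, then $\pi_{[n]}$ exists and $S=\{[n]\}$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. A proper sink $I$ is also a sink of the subsystem $I$, so it is attracting by induction. It suffices to prove that the set $\cN$ of boundary ergodic measures that are not sinks is repelling. Indeed, if there are proper sinks, they form a family $S$ with $\cN_S\subset\cN$. If there are none, then $[n]$ is attracting. Theorem \ref{t2}(i) settles the existence of $\pi_{[n]}$ in both cases.

Let $z$ be a limit of itineraries in $\cN$ that has $|z(0)|=1$ and never vanishes. By Lemma \ref{path}(ii), it follows successive measures $\pi_{I_1},\pi_{I_2},\dots$ in $\cN$. At the end of the $k$th piece, its zero set $J$ consists of $I_k$ and at least one further species, and each further species $j$ has $\lambda_j(\pi_{I_k})>0$. Since $I_{k+1}$ is a sink of the subsystem $J$, there is an edge $I_k\to I_{k+1}$. So there are at most $2^n$ pieces. Each measure in $\cN$ has a positive invasion rate, so a piece that starts at $y$ lasts at most $C|y|$. Hence the duration of $z$ is less than a constant $T$.

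By compactness and scaling, there is therefore an $\eta>0$ with the following property. Every itinerary in $\cN$ from $y\neq0$, with duration $T|y|$ and defect at most $\eta|y|$, reaches a point of norm at most $|y|/2$.

Now take any itinerary in $\cN$ from $0$, with defect $d$. Translating its legs by arbitrarily small amounts, we may keep it away from the origin. Cut it into finitely many stages: a stage that starts at norm $h_k$ ends when the norm is at most $h_k/2$, or after time $Th_k$. Let $d_k$ be the sum of its jumps. For a completed stage, either $h_{k+1}\le h_k/2$, or $d_k>\eta h_k$ and $h_{k+1}\le(1+\Lambda T)h_k+d_k$. In both cases $h_{k+1}\le h_k/2+Cd_k$. As $h_0\le d$, the duration is at most $T\sum_kh_k\le Cd$. Lemma \ref{dual} completes the proof.
\end{proof}

\subsection{A stochastic delay Lotka--Volterra predator-prey model}\label{sLV}

Consider two competing prey and one predator, with $g_i=1$, $E=B$, $x=\varphi(0)$ and
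$$f_1=\tfrac32-x_1-2\varphi_2(-r)-x_3,\qquad f_2=\tfrac32-x_2-2\varphi_1(-r)-x_3,\qquad f_3=-\tfrac52+4x_1+4x_2-x_3.$$
Assumption \ref{a1} holds with $c=(4,4,1)$, $h=1+|x|$ and $\mu=\delta_{-r}$. Assumption \ref{a3} is clear. Under an invariant measure, $\varphi_i(0)$ and $\varphi_i(-r)$ have the same mean. The equations $\lambda_i(\pi)=0$, $i\in I_\pi$, determine these means. Applying Theorem \ref{graph} to the subsystems, we find five ergodic measures on the boundary, with
\begin{gather*}
\lambda(\delta^*)=(1,1,-3),\qquad\lambda(\pi_1)=(0,-1,1),\qquad\lambda(\pi_2)=(-1,0,1),\\
\lambda(\pi_{13})=(0,-\tfrac45,0),\qquad\lambda(\pi_{23})=(-\tfrac45,0,0).
\end{gather*}
The edges are $\emptyset\to\{i\}\to\{i,3\}$ for $i=1,2$, so Theorems \ref{graph} and \ref{t2} apply. Almost surely exactly one prey dies out, at the exponential rate $-4/5$, and each of the two outcomes has positive probability. In contrast, $\nu=\frac13(\delta^*+\pi_1+\pi_2)$ has $\lambda(\nu)=(0,0,-\frac13)$, so \cite[Assumption 2.6]{NNY2} fails.

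\subsection{A four-species model whose fate is not determined by invasion rates}

We now prove Theorem \ref{t4}. We use the classical theory of nondegenerate, nonexplosive diffusions with locally Lipschitz coefficients \cite{Bha78,Kha12}. Such a diffusion is either recurrent, or almost surely leaves every compact set for good. It has at most one invariant probability measure. If some compact set has a locally bounded mean hitting time, that measure exists and is the almost sure limit of the occupation measures.

Let $\rho$ be the stationary law on $(0,\infty)$ of $dx=x(\frac32-x)dt+x\,dB$. Put $\chi(x)=c_0x/(1+x)$, where $c_0$ is chosen so that $\int\chi\,d\rho=1$, and write $\chi_i=\chi(x_i)$. Fix $m=\max\{10,\,12\chi(1/72)^{-2}\}$ and set
\begin{align*}
f_1&=\tfrac32-x_1-\chi_2\chi_3(1+m+\theta_1\chi_1),&f_3&=\tfrac32-x_3-\chi_4(5\chi_2+\tfrac54\chi_1),\\
f_2&=\tfrac32-x_2-\chi_1\chi_3(1+m+\theta_2\chi_2),&f_4&=\tfrac32-x_4-(1+\tfrac1m)\chi_1\chi_2.
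\end{align*}
For $f^+$ take $(\theta_1,\theta_2)=(0,\theta)$, and for $f^-$ take $(\theta_1,\theta_2)=(\theta,0)$. The large constant $\theta$ is chosen at the end, and the small constant $\delta$ does not depend on it. The interaction terms are bounded, so \eqref{four} satisfies Assumption \ref{a1} with $c_i=1$ and $h=1$. Let $\Lom$ be its generator.

\medskip\noindent\textbf{The boundary.}
On faces with at most two species, the terms containing $\theta$ vanish. If $\tilde f=\tilde g=0$, the species present on such a face are independent, and $\pi_I=\rho^{\otimes I}$. The rates $\lambda_j(\pi_I)$, $j\notin I$, then equal $1$, with five exceptions:
$$\lambda_1(\pi_{23})=\lambda_2(\pi_{13})=-m,\qquad\lambda_3(\pi_{24})=-4,\qquad\lambda_3(\pi_{14})=-\tfrac14,\qquad\lambda_4(\pi_{12})=-\tfrac1m.$$
For small $\delta$, the species present on these faces satisfy $\Lom(x_i+1/x_i)\le C-0.4(x_i+1/x_i)$. So the $\pi_I$, $\#I\le2$, still exist and are uniformly tight in the open faces. As $\delta\to0$, their limit points are invariant for the unperturbed system, and hence equal $\rho^{\otimes I}$. The rates are therefore uniformly close to those above.

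In every proper subsystem, each of these measures is either a sink or has positive rates for all absent species of the subsystem. So every proper subsystem satisfies Assumption \ref{a2}, with multiples of coordinate sums as the functions $\Psi$ and $\Psi_I$. Each three-species subsystem has a two-species sink. By Theorem \ref{t2}(i), no ergodic measure has exactly three species. This proves the assertions of Theorem \ref{t4} about the boundary.

\medskip\noindent\textbf{Limit paths.}
Apply Lemma \ref{path}(ii), first with the unperturbed rates. While a limit path has at least three positive coordinates, they all decrease. While it has two, at least one decreases. So it reaches the origin or a coordinate axis. From an axis it follows multiples of the segments
\begin{equation}\label{cycle}
e_4\xrightarrow{\ \pi_{23}\ }me_1\xrightarrow{\ \pi_{24}\ }4me_3\xrightarrow{\ \pi_{12}\ }4e_4,
\qquad
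e_4\xrightarrow{\ \pi_{13}\ }me_2\xrightarrow{\ \pi_{14}\ }\tfrac m4e_3\xrightarrow{\ \pi_{12}\ }\tfrac14e_4,
\end{equation}
where $e_1,\dots,e_4$ are the unit vectors. The only choice occurs on the fourth axis, because the subsystem $\{1,2,3\}$ has two sinks. We call the two routes \emph{expanding} and \emph{contracting}. On their last segments, both pass through the interior, relative to $\R^4_+$, of the cone
$$\Xi=\{y\in\R^4_+\setminus\{0\}:\ y_1,y_2\le y_3/10,\ \ y_4/12\le y_3\le y_4/6\}.$$
A limit path that starts in $\Xi$ with $y_4=1$ reaches the fourth axis by time $1/6$, at a height in $[0.98,1.02]$. For small $\delta$ the description is the same, up to small changes in the numbers.

In this model the error probability in Lemma \ref{path}(i) is at most $Ce^{-cH}$, without the factor $V$. Indeed, the drift of $X_i$ is at most $X_i(2-X_i)$, so Jensen's inequality gives
\begin{equation}\label{down}
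\E_xX_i(t)\le4\qquad\text{for all }x\text{ and }t\ge\tfrac12.
\end{equation}
Also, $\ln X_i$ has bounded coefficients while $X_i\le1$. Hence $\sup_{s\le1}|Y(s)-Y(0)|$ has Gaussian tails, uniformly in $x$. It remains to apply the lemma from time $1$.

Suppose that $Y(0)\in\Xi$ and $Y_4(0)=H$. The \emph{turn} from this point ends at the first time after $H/2$ at which $Y\in\Xi$. By \eqref{cycle}, with probability at least $1-Ce^{-cH}$ the turn is \emph{regular}, in the following sense:
\begin{itemize}
\item it lasts at most $C_0H$, and $H/C_0\le|Y|\le C_0H$ throughout;
\item either it is expanding, with $Y_2(H/2)<H/40$ and a final value of $Y_4$ in $[3H,5H]$, or it is contracting, with $Y_1(H/2)<H/40$ and a final value of $Y_4$ in $[H/5,H/3]$.
\end{itemize}
Similarly, from any point with $|Y(0)|=H$, with probability at least $1-Ce^{-cH}$ the process $Y$ reaches $\Xi\cup\{|y|\le H/2\}$ by time $C_0H$, without $|Y|$ exceeding $C_0H$. The constant $C_0$ depends only on the limit paths, and so not on $\theta$.

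The next lemma shows that $\theta$ selects the route.

\begin{lm}\label{scatter}
For each $\eps>0$ there are $\theta$ and $H_0$ such that, for $f^+$,
$$\PP_x\{Y_2(H/2)\ge H/40\}\ge1-\eps\quad\text{whenever }Y(0)\in\Xi\text{ and }Y_4(0)=H\ge H_0.$$
The same holds for $f^-$ with $Y_1$ in place of $Y_2$.
\end{lm}

\begin{proof}
We treat $f^+$; for $f^-$, exchange species $1$ and $2$ in the argument. Choose $x_0\in(0,0.01)$ with $(1+m)c_0\chi(x_0)\le0.01$. For small $\delta$, direct computation gives
\begin{equation}\label{gen}
\begin{aligned}
&\Lom x_1^{-1}\le1-0.4x_1^{-1}&&\text{if }x_2\wedge x_3\le x_0,\\
&\Lom x_3^{-1}\le1-0.4x_3^{-1}&&\text{if }x_4\le x_0,\\
&\tfrac14x_3^{1/4}\le\Lom x_3^{1/4}\le\tfrac13x_3^{1/4}&&\text{if }x_3\vee x_4\le x_0,\\
&\Lom x_2^{1/4}\le(\tfrac13-\tfrac m4\chi_1\chi_3)x_2^{1/4}&&\text{everywhere.}
\end{aligned}
\end{equation}
The Brownian motions are independent, so products of functions of different coordinates have no covariation terms.

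\emph{Arrival of species $3$.}
Let $\tau=\inf\{t:X_3\vee X_4\ge x_0\}\wedge(H/4)$. The drift of $\ln X_4$ is always at most $1.1$, and that of $\ln X_3$ is at least $0.9$ before $\tau$. Since $Y_3(0)\le H/6$, with probability tending to $1$ as $H\to\infty$ we have $X_4<x_0$ on $[0,H/2]$ and $X_3(\tau)=x_0$. By \eqref{gen}, $X_3^{1/4}/X_1-4X_3^{1/4}$ stopped at $\tau$ is a supermartingale bounded below. Its initial value is at most $1$, because $Y_1(0)\le Y_3(0)/10$. Hence
$$\E_x[X_3^{1/4}(\tau)/X_1(\tau)]\le5.$$
For $i=1,3$, the coefficients of $\ln X_i$ on $\{X_i\le1\}$ are bounded independently of $\theta$. So there is a $\beta>0$, independent of $\theta$, such that for large $H$, with probability at least $1-\eps/4$, we have $X_1,X_3\ge\beta$ on $[\tau,\tau+1]$.

\emph{Suppression of species $2$.}
While $X_1,X_3\ge\beta$, the drift of $X_2$ is at most
$$X_2\big(2-\theta\chi(\beta)^2\chi(X_2)\big)\le-NX_2+C_N/\theta,$$
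for each $N$ and all large $\theta$. Apply \eqref{down} at time $\tau+\frac12$. On the preceding event, the expectation of $X_2(\tau+1)$ is then at most $4e^{-N/2}+C_N/\theta$. Put $w=1+1/x_1+1/x_3$ and $\Phi=x_2^{1/4}w$. Taking first $N$ and then $\theta$ large, we get
$$\PP_x\{\Phi(X(\tau+1))\le\eps x_0^{1/4}/4\}\ge1-\eps/2.$$

\emph{Decline of species $2$.}
If $x_2,x_4\le x_0$, then \eqref{gen} gives
$$\frac{\Lom\Phi}\Phi\le-\frac1{15}+\frac{2.4}w-\frac m4\chi_1\chi_3\le-\frac1{30}.$$
The last inequality is immediate for $w\ge72$. For $w<72$ we have $x_1,x_3>1/72$, and it follows from the choice of $m$. Thus $e^{(t-\tau-1)/30}\Phi(X(t))$, $t\ge\tau+1$, is a supermartingale until $X_2$ or $X_4$ reaches $x_0$. On the last event, its conditional probability of reaching $x_0^{1/4}$ by then is at most $\eps/4$. While it is below this level, $X_2<x_0$. Altogether, for large $H$ and with probability at least $1-\eps$,
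$$Y_2(H/2)\ge\tfrac4{30}(H/4-1)\ge H/40.\qquad\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
It remains to prove (i) and (ii). Choose $k_0$ with $3^{k_0}\ge4C_0$, and put $C_1=2C_0^2$. Take $\theta$ from Lemma \ref{scatter} for $\eps=\min\{1/50,\,1/(8k_0C_1)\}$. Below, $H_0$ is a sufficiently large constant.

(i) For $f^+$, start with $|Y(0)|=H\ge H_0$. Let $\zeta$ be the first time at which $|Y|\notin(H/2,C_1H)$, truncated at $(k_0+1)C_1H$. If $Y$ first reaches $\Xi$ as described above and then makes $k_0$ regular contracting turns, it exits through $H/2$. By Lemma \ref{scatter} and the strong Markov property, $|Y(\zeta)|=H/2$ with probability at least $1-2k_0\eps$. Since the paths are continuous,
$$\E_x|Y(\zeta)|\le H/2+2k_0\eps C_1H\le\tfrac34H.$$
By iteration, the mean hitting time of $\{|Y|\le H_0\}$ is at most $4(k_0+1)C_1|Y(0)|$. From that set, $\E|Y(1)|$ is bounded, and by \eqref{down} $X(1)$ lies in a fixed compact set $K\subset(0,\infty)^4$ with probability at least $1/2$. Hence $K$ has a locally bounded mean hitting time, and (i) follows.

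(ii) For $f^-$, start in $\Xi$ with $Y_4(0)>H_0$. Let $h_k$ be the value of $Y_4$ after $k$ turns, except that $h_k=1$ if the $k$th turn is not regular. Stop the sequence as soon as $h_k\le H_0$. Before that, Lemma \ref{scatter} bounds the conditional expectation of $1/h_{k+1}$ by
$$\Big(\frac13+5\eps\Big)\frac1{h_k}+Ce^{-ch_k}\le\frac1{2h_k}.$$
So $2^k/h_k$, stopped at that index, is a nonnegative supermartingale. With probability at least $1-H_0/h_0>0$ the sequence is never stopped, and then $h_k\to\infty$. All turns are regular on this event, so $|Y(t)|\to\infty$.

The diffusion is therefore not recurrent, and from every initial value it almost surely leaves each compact subset of $(0,\infty)^4$ for good. As in (i), each visit to a set $\{|Y|\le R\}$ is followed, with probability at least $1/2$, by a visit to a fixed compact set one unit of time later. By the conditional Borel--Cantelli lemma, $|Y(t)|\to\infty$ almost surely. This says that $\min_iX_i(t)\to0$.
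\end{proof}

\begin{rem}
For the unperturbed system $f^+$, the only sink is $\{1,2,3,4\}$, and $\Pi_t$ converges to its measure almost surely. Repeating the expanding route in \eqref{cycle} gives itineraries with fixed defect and unbounded duration. Hence Assumption \ref{a2} fails, and by Theorem \ref{t3} so does \eqref{expo}. Almost sure convergence and exponential concentration are thus different properties, and only the second is determined by the invasion rates.
\end{rem}

\end{document}
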